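\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pp}{\mathfrak{P}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Cl}{\mathrm{Cl}_S(L)}
\newcommand{\Om}{(\oh_L/\m)^\times}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\be}{\mathbf{e}}
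\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\tate}{\mathsf{t}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[The extension class of a Tate sequence]{The extension class and the connecting homomorphisms of a Tate sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tate sequence of Ritter and Weiss ties the $S$-units of a Galois extension of number fields to the $S$-class-group, for any finite set $S$ of places containing the infinite ones. Buckingham computed two of its connecting homomorphisms, each in one degree, when $S$ contains the ramified places and a place with full decomposition group. We remove both assumptions and compute the maps in every degree. We also determine the extension class of the whole sequence. It is the unique class that reduces, modulo a suitable ideal, to an explicit four-term sequence formed from the places of a ray class field.
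\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a Galois extension of number fields with group $G$, let $S$ be a finite set of places of $K$ containing the infinite ones, and let $E=\oh_{L,S}^\times$. When $S$ is large, meaning that it contains the ramified places and that the $S$-class-group $\Cl$ vanishes, Tate \cite{tate:tori} derived from the local and global fundamental classes a canonical element of $\Ext^2_{\Z[G]}(X,E)$. Here $X$ is the group of degree zero divisors on the places of $L$ above $S$. Much of multiplicative Galois module theory, beginning with Chinburg's invariants \cite{chinburg}, rests on this element.

Ritter and Weiss \cite{rw} extended the construction to every $S$. They obtained exact sequences of finitely generated $\Z[G]$-modules
\begin{gather}
0\to E\to A\to B\to\nabla\to0, \label{tate}\\
0\to\Cl\to\nabla\to\nb\to0, \label{nabla}
\end{gather}
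in which $A$ and $B$ are cohomologically trivial and $\nb$ is a lattice, equal to $X$ if $S$ contains the ramified places. For each $i\in\Z$ there result maps in Tate cohomology
\begin{gather}
H^{i-1}(G,\nb)\to H^i(G,\Cl), \label{map1}\\
H^i(G,\Cl)\to H^{i+2}(G,E), \label{map2}
\end{gather}
the second of which factors through the isomorphism
\begin{equation}\label{map3}
\tate:H^i(G,\nabla)\to H^{i+2}(G,E)
\end{equation}
obtained by composing the two connecting homomorphisms of \eqref{tate}. Buckingham \cite[Prop.~6.3, Theorem~7.2]{buck} computed \eqref{map1} and \eqref{map2} for $i=-1$, assuming that $S$ contains the ramified places and a place whose decomposition group is $G$. The latter assumption confines one to solvable groups, and he expected that it could be removed.

Further explicit results are known in special settings. Dasgupta and Kakde \cite[Appendix~A]{dk} express the class of a variant of \eqref{nabla} by Galois cocycles, on minus parts for abelian CM extensions. Kataoka and Ozaki \cite[Prop.~2.1]{ko} describe the last term of a Tate sequence when $L/K$ is unramified. For large $S$, Greither and Popescu \cite{gp} construct the $\ell$-adic minus part of a Tate sequence for CM extensions by Iwasawa theory, and Elber \cite{elber} computes Tate's class for cyclotomic fields of odd prime-power conductor. When $S$ contains the ramified places, there is also the Weil-\'etale approach of Burns, Kurihara and Sano \cite{bks}.

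Our aim is to determine the classes of \eqref{tate} and \eqref{nabla}, and all three maps above in all degrees, with no assumption on $G$ or $S$. To a ray class field $F$ of $L$ we attach a $\Z[G]$-module $\nabla_F$. If $S$ contains the ramified places, it is the module of $\Gal(F/L)$-coinvariants of the degree zero divisors on the places of $F$ above $S$. In general each ramified place outside $S$ contributes two more generators. Let $L_S$ be the Hilbert $S$-class field of $L$ and $L_\m$ the $S$-ray class field modulo $\m$, and let $E_\m$ be the group of $S$-units congruent to $1$ modulo $\m$. The Artin map gives an exact sequence
\begin{equation}\label{ray}
0\to E/E_\m\to\Om\to\nabla_{L_\m}\to\nabla_{L_S}\to0 .
\end{equation}
Our main result, Theorem~\ref{main}, says that $\nabla=\nabla_{L_S}$ and that \emph{the class of \eqref{tate} reduces modulo $\m$ to the class of \eqref{ray}. For suitable $\m$ it is the only class that does so.} The Tate sequence can therefore be read off from one finite Galois group, its local subgroups and the Artin map, without computing a fundamental class.

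From this we obtain a cocycle for \eqref{nabla} and formulas for \eqref{map1}, \eqref{map2} and \eqref{map3} in every degree (Theorems~\ref{first}, \ref{second} and \ref{whole} respectively). In low degrees the formulas involve only ambiguous ideals and relations in Galois groups (Theorems~\ref{first low}, \ref{minus one} and \ref{minus two}). We also write down a sequence equivalent to \eqref{tate} explicitly, and decide exactly when \eqref{nabla} splits.

Several ingredients have precedents. Ritter and Weiss \cite[Section~5]{rw} already describe their snake map in terms of $\Gal(L_S/K)$, using Gruenberg's translation functor \cite{gruenberg}. Coinvariants of degree zero divisors in a class field appear in Kataoka's work \cite[Def.~3.1]{kataoka} on descent for class-groups and ray class-groups; our $\nabla_F$ is a module of his type, enlarged by the generators $f_\p$ below. Auxiliary moduli are familiar from the $T$-modified sequences of \cite{bks,dk}. The passage between fundamental classes and Galois groups of class fields is the theorem of Shafarevich and Weil, which Bley, Fieker and Hofmann \cite{bfh} use algorithmically in the direction opposite to ours. Finally, suitable moduli exist by a theorem of Chevalley \cite{chevalley}.

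Sections~\ref{sec:notation}--\ref{sec:nablaF} are preparatory. The main theorem is proved in Section~\ref{sec:class}, the maps are computed in Sections~\ref{sec:first} and \ref{sec:second}, and Section~\ref{sec:cors} contains the corollaries.

\section{Notation and conventions}\label{sec:notation}

Throughout, $L/K$ and $S$ are arbitrary, as in the first sentence of the introduction. We write $S_L$ for the set of places of $L$ above $S$, and $\Sigma$ for the union of $S$ and the set of places ramified in $L/K$. Put $n=|G|$ and $N=\sum_{\sigma\in G}\sigma$, and let $w$ be the number of roots of unity in $L$. We fix a place $\p_0\in S$ as a base point; no condition is imposed on it.

For each place $\p$ of $K$ we fix an embedding $\overline K\to\overline{K_\p}$. It determines a place $\p(F)$ of every finite extension $F$ of $K$, with completion $F_\p$, and a decomposition group $G_\p\subseteq G$. Let
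\[
T_\p=\begin{cases}G_\p&\text{if }\p\in S,\\ \text{the inertia subgroup of }G_\p&\text{if }\p\notin S,\end{cases}
\qquad N_\p=\sum_{\tau\in T_\p}\tau .
\]
For $\p\notin S$ we fix an arithmetic Frobenius element $\varphi_\p\in\Gal(\overline{K_\p}/K_\p)$, and use the same symbol for its images in other Galois groups. Reciprocity maps send uniformizers to arithmetic Frobenius elements.

A \emph{modulus} is a non-zero ideal $\m$ of $\oh_K$ divisible by no prime in $\Sigma$. We abbreviate $(\oh_L/\m\oh_L)^\times$ to $\Om$. The field $L_\m$ is the maximal abelian extension of $L$ of conductor dividing $\m\oh_L$ in which $S_L$ splits completely. It is Galois over $K$, and equals $L_S$ when $\m=(1)$. We identify $\Cl$ with $\Gal(L_S/L)$ by the Artin map. Class field theory gives the exact sequence of $\Z[G]$-modules
\begin{equation}\label{cft}
0\to E/E_\m\to\Om\xrightarrow{\rho}\Gal(L_\m/L)\to\Gal(L_S/L)\to0,
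\end{equation}
where, for $a\in L^\times$ prime to $\m$, $\rho(a\bmod\m)$ is the Artin symbol of $a\oh_{L,S}$.

\begin{definition}
A modulus $\m$ is \emph{deep} if $E_\m\subseteq E^{wn^2}$.
\end{definition}

Given generators of $E$, this can be checked by a finite computation. Deep moduli exist by the following form of Chevalley's theorem \cite{chevalley}.

\begin{lemma}\label{chev}
For each $k\geq1$ there is a modulus $\m$ with $E_\m\subseteq E^k$. It can be taken to be a product of at most $|S_L|\log_2(2k)$ primes, none of which lies in a given finite set.
\end{lemma}

\begin{proof}
Let $E(\m)\supseteq E_\m E^{2k}$ be the group of elements of $E$ that are $2k$th powers in $\Om$, and start with $\m=(1)$. By \cite[Ch.~X, Theorem~1]{at}, an element of $L^\times$ that is a $2k$th power in almost all completions is a $k$th power in $L$. So, by Hensel's lemma, any $\varepsilon\in E(\m)\sm E^k$ fails to be a $2k$th power modulo infinitely many primes. If such an $\varepsilon$ exists, we can thus choose a permitted prime $\q\nmid\m$ with $E(\m\q)\subsetneq E(\m)$. Since $(E:E^{2k})\leq(2k)^{|S_L|}$, we reach $E(\m)\subseteq E^k$ in at most the stated number of steps.
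\end{proof}

\section{Group cohomology}\label{sec:coh}

We write $H^i$ for Tate cohomology and $\Delta\Gamma$ for the augmentation ideal of a group $\Gamma$. The groups $H^i(G,M)$ are computed by the complex $(C^\bullet(M),\partial)$ obtained by splicing the inhomogeneous chains and cochains. In degrees $-2,-1,0$ its differentials are
\[
\partial([\tau]\otimes m)=(\tau-1)m,\qquad\partial m=Nm,\qquad(\partial m)(\tau)=\tau m-m .
\]
Each $C^i(M)$ is a finite direct sum of copies of $M$. In formulas involving general cochains, all modules are written additively.

If $\Omega$ is a $\Z[G]$-lattice, we identify $\Ext^1_{\Z[G]}(\Omega,M)$ with $H^1(G,\Hom_\Z(\Omega,M))$ by sending an extension with $\Z$-linear section $\beta$ to the class $\xi$ of $\sigma\mapsto\sigma\beta-\beta$. The connecting homomorphisms of the extension are then $x\mapsto\xi\cup x$, the cup-product being formed with the evaluation pairing. Indeed, $\xi$ is the coboundary of $\mathrm{id}_\Omega$, and coboundaries commute with cup-product on the right.

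\subsection{Recovering a class from its reduction}

For every cocycle $z\in C^{i+1}(M)$ there is a cochain $hz\in C^i(M)$ with $\partial hz=nz$. One obtains $h$ by summing the $G$-conjugates of a $\Z$-linear contraction of the standard complete resolution. For $i\geq0$ we may take
\[
(hz)(\sigma_1,\dots,\sigma_i)=(-1)^{i+1}\sum_{\tau\in G}z(\sigma_1,\dots,\sigma_i,\tau).
\]

\begin{lemma}\label{lift}
Let $M$ be a $\Z[G]$-module whose torsion subgroup is killed by $w$, let $M'$ be a submodule, and let $i\in\Z$.
\begin{enumerate}
\item[(i)] If $M'\subseteq wnM$, then $H^i(G,M)\to H^i(G,M/M')$ is injective.
\item[(ii)] Suppose that $M'\subseteq wn^2M$. Let $\xi\in H^i(G,M)$, and let $b\in C^i(M)$ reduce modulo $M'$ to a cocycle representing the image of $\xi$. Then $\partial b=n^2z$ for a unique cocycle $z\in C^{i+1}(wM)$, and $b-n\,hz$ is a cocycle representing $\xi$.
\end{enumerate}
\end{lemma}

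\begin{proof}
The module $wM$ is torsion-free. In (i), division by $n$ is therefore a well-defined $G$-homomorphism $M'\to wM$. So the inclusion $M'\to M$ is $n$ times a $G$-homomorphism and induces zero on cohomology, which proves (i).

In (ii), $\partial b$ has values in $n^2(wM)$, so $z$ exists, is unique and is a cocycle. We have $\partial(b-n\,hz)=n^2z-n^2z=0$. As $hz$ has values in $wM$, the cocycle $b-n\,hz$ is congruent to $b$ modulo $wnM$. By (i) it represents $\xi$.
\end{proof}

\subsection{Relations}\label{sec:rel}

For any group $\Gamma$ and $\Z[\Gamma]$-module $M$, we regard $H_1(\Gamma,M)$ as the kernel of the multiplication map $\mu:\Delta\Gamma\otimes_{\Z[\Gamma]}M\to M$. When $\Gamma=G$ this group is $H^{-2}(G,M)$, with $[\tau]\otimes m$ corresponding to $(\tau-1)\otimes m$.

Suppose that the groups $T_\p$, $\p\in\Sigma$, are embedded in $\Gamma$. Let $X'_\Gamma$ be the kernel of the augmentation $\bigoplus_{\p\in\Sigma}\Z[\Gamma/T_\p]\to\Z$. Write $e_\p$ for the trivial coset in $\Gamma/T_\p$, and put
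\[
e_0=e_{\p_0},\qquad j(\gamma)=(1-\gamma)e_0\in X'_\Gamma\quad(\gamma\in\Gamma).
\]
Then $j(\gamma\gamma')=j(\gamma)+\gamma j(\gamma')$.

A \emph{word} in $\Gamma$ is a formal product $\omega=\omega_1\cdots\omega_r$ in which each letter is either a commutator $[a,b]=aba^{-1}b^{-1}$ of specified elements $a,b\in\Gamma$, or an element $\tau$ of a specified $T_\p$. Its value in $\Gamma$ is denoted by $|\omega|$, and $\omega$ is a \emph{relation} if $|\omega|=1$. Define $\zeta(\omega)\in\Delta\Gamma\otimes_{\Z[\Gamma]}X'_\Gamma$ by
\begin{align*}
\zeta([a,b])&=(1-aba^{-1})\otimes j(a)+(a-[a,b])\otimes j(b),\\
\zeta(\tau)&=(\tau-1)\otimes(e_\p-e_0)\qquad(\tau\in T_\p),\\
\zeta(\omega_1\cdots\omega_r)&=\sum_{k=1}^r|\omega_1\cdots\omega_{k-1}|\,\zeta(\omega_k),
\end{align*}
where $\Gamma$ acts by left multiplication on the first factor. The cocycle identity for $j$ gives, first for letters and then for all words,
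\begin{equation}\label{muzeta}
\mu(\zeta(\omega))=j(|\omega|).
\end{equation}
In particular $\zeta(\omega)\in H_1(\Gamma,X'_\Gamma)$ if $\omega$ is a relation. The next lemma is a version of Hopf's formula.

\begin{lemma}\label{hopf}
Every element of $H_1(\Gamma,X'_\Gamma)$ is $\zeta(\omega)$ for some relation $\omega$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the free product of the $T_\p$ and a free group mapping onto $\Gamma$, and let $\cN=\Ker(\Phi\to\Gamma)$. By Shapiro's Lemma there is an exact sequence
\begin{multline*}
\bigoplus_\p H_2(T_\p,\Z)\to H_2(\Phi,\Z)\to H_1(\Phi,X'_\Phi)\\
\to\bigoplus_\p T_\p\ab\to\Phi\ab\xrightarrow{-j}H_0(\Phi,X'_\Phi).
\end{multline*}
In positive degrees the homology of a free product is the direct sum of the homologies of the factors \cite[Ch.~II, Section~7]{brown}. Hence $H_1(\Phi,X'_\Phi)=0$. The sequence also shows that $j(\gamma)$ vanishes in $H_0(\Phi,X'_\Phi)$ only if $\gamma$ is the value of a word in $\Phi$.

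Put $M=H_0(\cN,X'_\Phi)$. Since $\cN$ acts freely on each $\Phi/T_\p$, we have an exact sequence
\[
0\to\cN\ab\xrightarrow{j}M\to X'_\Gamma\to0 .
\]
By the five-term sequence \cite[Ch.~VII, Section~6]{brown}, $H_1(\Gamma,M)$ is a quotient of $H_1(\Phi,X'_\Phi)$, so it is zero. The connecting map $H_1(\Gamma,X'_\Gamma)\to H_0(\Gamma,\cN\ab)$ is therefore injective.

Let $x\in H_1(\Gamma,X'_\Gamma)$ map to the class of $\gamma\in\cN$. Then $j(\gamma)$ vanishes in $H_0(\Gamma,M)=H_0(\Phi,X'_\Phi)$, so $\gamma$ is the value of a word in $\Phi$. The image $\omega$ of this word in $\Gamma$ is a relation, and by \eqref{muzeta} the connecting map sends $\zeta(\omega)$ to the class of $\gamma$. Thus $x=\zeta(\omega)$.
\end{proof}

\section{The modules $A$, $B$ and $\nabla$}\label{sec:rw}

We recall the construction of \cite[Sections~1, 3, 4]{rw}, representing the fundamental classes by Weil groups.

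\subsection{Weil groups}

Let $1\to M\to\mathcal G\to H\to1$ be a group extension with $M$ abelian. Its translate is the $\Z[H]$-module $t(\mathcal G)=\Delta\mathcal G/\Delta M\cdot\Delta\mathcal G$. Write $\langle\gamma\rangle$ for the class of $\gamma-1$. Then $\gamma\mapsto\langle\gamma\rangle$ is the universal crossed homomorphism from $\mathcal G$ to a $\Z[H]$-module, and there is an exact sequence $0\to M\to t(\mathcal G)\to\Delta H\to0$ whose first map is $m\mapsto\langle m\rangle$. Its class corresponds to that of $\mathcal G$ in $H^2(H,M)$; see \cite[Prop.~1]{rw}.

Let $C_L$ be the idele class-group. The relative Weil groups
\[
1\to C_L\to\cW\to G\to1,\qquad1\to L_\p^\times\to\cW_\p\to G_\p\to1
\]
represent the global and local fundamental classes. We use the following facts from \cite[Section~1]{tate:ntb}. The reciprocity maps extend to homomorphisms $\cW\to\Gal(L\ab/K)$ and $\cW_\p\to\Gal(L_\p\ab/K_\p)$ over $G$ and $G_\p$. There are homomorphisms $\theta_\p:\cW_\p\to\cW$ that extend $L_\p^\times\to C_L$ and are compatible with the maps $\Gal(L_\p\ab/K_\p)\to\Gal(L\ab/K)$ given by our embeddings. For finite $\p$, the group $\cW_\p$ is the subgroup of $\Gal(L_\p\ab/K_\p)$ generated by the inertia group and $\varphi_\p$.

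Put $\cV=t(\cW)$ and $V_\p=t(\cW_\p)$. Let $\cT_\p$ be $\cW_\p$ if $\p\in S$, and its inertia subgroup otherwise, so that $\cT_\p$ maps onto $T_\p$. For $\p\notin S$, the inertial lattice is
\[
W_\p=\{(x,y)\in\Delta G_\p\oplus\Z[G_\p/T_\p]\mid x\text{ maps to }(\varphi_\p-1)y\}.
\]
There is a surjection $V_\p\to W_\p$ whose kernel is the unit group $U_\p$ of $L_\p$ \cite[Prop.~2]{rw}. It sends $\langle\varphi_\p\rangle$ to $(\varphi_\p-1,1)$, and sends $\langle\gamma\rangle$ to $(\tau-1,0)$ if $\gamma\in\cT_\p$ lies above $\tau\in T_\p$. For $\p\in S$ we put $W_\p=\Delta G_\p$ and use the natural surjection $V_\p\to W_\p$.

\subsection{The sequence}

Choose a finite set $S'\supseteq\Sigma$ with $\mathrm{Cl}_{S'}(L)=0$ and $\bigcup_{\p\in S'}G_\p=G$. Set
\[
V=\bigoplus_{\p\in S'}\Ind_{G_\p}^GV_\p\oplus\prod_{\pp\notin S'_L}U_\pp,\qquad W=\bigoplus_{\p\in S'}\Ind_{G_\p}^GW_\p .
\]
With $J_S$ the group of $S$-ideles of $L$, the maps $\theta_\p$ give a commutative diagram with exact rows
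\[
\begin{CD}
0@>>>J_S@>>>V@>d>>W@>>>0\\
@.@VVV@VV\theta V@VVV@.\\
0@>>>C_L@>>>\cV@>>>\Delta G@>>>0
\end{CD}
\]
in which $\theta$ is surjective. Let $A=\Ker(\theta)$ and $R=\Ker(W\to\Delta G)$. The Snake Lemma gives the exact sequence
\[
0\to E\to A\xrightarrow{d}R\xrightarrow{s}\Cl\to0,
\]
where, if $dv\in R$, then $s(dv)$ is the ideal class of $\theta(v)\in C_L$.

Let $Q$ be the free $\Z[G]$-module on symbols $\be_\p$ $(\p\in\Sigma)$, $\bff_\p$ $(\p\in\Sigma\sm S)$ and $\bg_\p$ $(\p\in S'\sm\Sigma)$. Embed $W$ in $Q$ by the maps
\[
x\mapsto x\be_\p,\qquad(x,y)\mapsto x\be_\p+yN_\p\bff_\p,\qquad(x,y)\mapsto y\bg_\p
\]
on $W_\p$, for $\p$ in $S$, $\Sigma\sm S$ and $S'\sm\Sigma$ respectively. The map $W\to\Delta G$ extends to $\pi:Q\to\Z[G]$, where $\pi(\be_\p)=1$, $\pi(\bff_\p)=0$ and $\pi(\bg_\p)=\varphi_\p-1$. Then
\[
B=\Ker(\pi),\qquad\nabla=B/dA,\qquad\nb=B/R .
\]
This defines \eqref{tate}, and also \eqref{nabla} once $R/dA$ is identified with $\Cl$ by $s$. Since $\pi(W)=\Delta G$, the lattice $\nb$ is the kernel of the map $Q/W\to\Z$ induced by $\pi$.

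We shall need the following values of $d:V\to Q$:
\begin{equation}\label{dvalues}
\begin{aligned}
d\langle\gamma\rangle&=(\tau-1)\be_\p&&(\p\in\Sigma,\ \gamma\in\cT_\p\text{ above }\tau),\\
d\langle\varphi_\p\rangle&=(\varphi_\p-1)\be_\p+N_\p\bff_\p&&(\p\in\Sigma\sm S),\\
d\langle\varphi_\p\rangle&=\bg_\p&&(\p\in S'\sm\Sigma).
\end{aligned}
\end{equation}
Let $V^\circ$ be the submodule of $V$ generated by the elements $\langle\gamma\rangle$ and $\langle\varphi_\p\rangle$ listed here. It contains $V_\p$ for $\p\in\Sigma$. For $\p\in S'\sm\Sigma$, the module $W_\p$ is free on the image of $\langle\varphi_\p\rangle$, so $V_\p=\Z[G_\p]\langle\varphi_\p\rangle\oplus U_\p$. Hence, as $\Z[G]$-modules,
\begin{equation}\label{Vsplit}
V=V^\circ\oplus U,\qquad\text{where }U=\prod_{\pp\notin\Sigma_L}U_\pp\subseteq\Ker(d).
\end{equation}

\begin{remark}
Our choices lose no generality. As $H^1(G_\p,C_L)=0$, any map $V_\p\to\cV$ inducing the natural maps on $L_\p^\times$ and $\Delta G_\p$ comes from a $C_L$-conjugate of $\theta_\p$. Using it amounts to changing the embedding $\overline K\to\overline{K_\p}$ while keeping $\p(L)$. Also, any embedding $W_\p\to\Z[G_\p]\be_\p\oplus\Z[G_\p]\bff_\p$ with first coordinate $x$ and torsion-free cokernel has second coordinate $\pm yN_\p+x\nu$, with $\nu\in\Z[G_\p]$. It differs from ours by a change of basis that preserves $\pi$.
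\end{remark}

\section{The modules $Y_F$ and $\nabla_F$}\label{sec:nablaF}

In this section $F$ is either $L$ or one of the fields $L_\m$. Put $\Gamma_F=\Gal(F/K)$ and $\Lambda_F=\Gal(F/L)$. In $F/L$, the places above $S$ split completely and those above $\Sigma$ are unramified. So restriction maps the decomposition group of $\p(F)$ if $\p\in S$, and its inertia group if $\p\in\Sigma\sm S$, isomorphically onto $T_\p$. Let $\iota_\p:T_\p\to\Gamma_F$ be given by the inverse.

\begin{definition}
Let $Y_F$ be the $\Z[\Gamma_F]$-module with generators $e_\p$ $(\p\in\Sigma)$ and $f_\p$ $(\p\in\Sigma\sm S)$, subject to
\begin{equation}\label{rels}
\iota_\p(\tau)e_\p=e_\p\quad(\tau\in T_\p),\qquad\iota_\p(N_\p)f_\p=(1-\varphi_\p)e_\p .
\end{equation}
Let $X_F$ be the kernel of the $\Gamma_F$-homomorphism $\deg:Y_F\to\Z$ with $\deg e_\p=1$ and $\deg f_\p=0$, and let $\nabla_F$ be the $\Z[G]$-module $H_0(\Lambda_F,X_F)$.
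\end{definition}

If $\Sigma=S$, then $e_\p\mapsto\p(F)$ identifies $Y_F$ with the free abelian group on the places of $F$ above $S$. In all cases, \eqref{dvalues} and \eqref{Vsplit} show that
\begin{equation}\label{YL}
Q/W=Y_L,\qquad\nb=X_L=\nabla_L .
\end{equation}
As in Section~\ref{sec:rel}, we put $e_0=e_{\p_0}$ and define a crossed homomorphism
\[
j:\Gamma_F\to\nabla_F,\qquad j(\gamma)=(1-\gamma)e_0 .
\]
Since $y-(\deg y)e_0\in X_F$, we have in $\nabla_F$
\begin{equation}\label{jdeg}
(1-c)y=(\deg y)\,j(c)\qquad(c\in\Lambda_F,\ y\in Y_F).
\end{equation}

\begin{lemma}\label{basis}
For each $\p\in\Sigma$, let $\gamma$ run through representatives for $\Gamma_F/\iota_\p(T_\p)$. The elements $\gamma e_\p$, together with the elements $\gamma\iota_\p(\tau)f_\p$ for $\p\notin S$ and $\tau\in T_\p\sm\{1\}$, form a $\Z$-basis of $Y_F$. In particular, $Y_F$ is free over $\Z[\Lambda_F]$.
\end{lemma}

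\begin{proof}
The relations \eqref{rels} involve one place at a time, and the summands with $\p\in S$ are permutation modules. For $\p\notin S$, imposing the first relation gives $\Z[\Gamma_F/\iota_\p(T_\p)]e_\p\oplus\Z[\Gamma_F]f_\p$. The element $\iota_\p(N_\p)f_\p-(1-\varphi_\p)e_\p$ of this module is fixed by $\iota_\p(T_\p)$, because $\varphi_\p$ normalizes that group. So the submodule it generates is spanned over $\Z$ by its translates by the representatives $\gamma$. The translate by $\gamma$ expresses $\gamma f_\p$ in terms of the listed elements, which proves the first claim. As $\Lambda_F$ is normal and meets $\iota_\p(T_\p)$ trivially, the set of representatives can be chosen stable under left multiplication by $\Lambda_F$. Then $\Lambda_F$ permutes the basis freely.
\end{proof}

\begin{lemma}\label{nablaF}
If $F\subseteq F'$ are two of our fields, there is an exact sequence of $\Z[G]$-modules
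\begin{equation}\label{FF}
0\to\Gal(F'/F)\xrightarrow{j}\nabla_{F'}\to\nabla_F\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Take the $\Lambda_{F'}$-homology of $0\to X_{F'}\to Y_{F'}\to\Z\to0$. We have $H_1(\Lambda_{F'},Y_{F'})=0$ by Lemma~\ref{basis}, and $H_0(\Lambda_{F'},Y_{F'})=Y_L$ by the presentation. The connecting map on $H_1(\Lambda_{F'},\Z)=\Lambda_{F'}$ is $-j$, and it is $G$-equivariant by \eqref{jdeg}. This proves the case $F=L$. The general case follows by comparing the sequences for $F'/L$ and $F/L$.
\end{proof}

Splicing \eqref{cft} and \eqref{FF} gives the exact sequence \eqref{ray}, with middle map $j\rho$.

We apply Section~\ref{sec:rel} to $\Gamma_F$ with the embeddings $\iota_\p$. By Lemma~\ref{basis}, $X'_{\Gamma_F}$ is a submodule of $X_F$. For a word $\omega$ in $\Gamma_F$, we keep the notation $\zeta(\omega)$ for the image of that element in $\Delta G\otimes_{\Z[G]}\nabla_F$. A \emph{lift} of $\omega$ to $\Gamma_{F'}$ is a word obtained by lifting the entries of each commutator arbitrarily and reading each letter $\iota_\p(\tau)$ in $\Gamma_{F'}$.

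\begin{lemma}\label{words}
Every element of $H^{-2}(G,\nabla_F)$ is $\zeta(\omega)$ for some relation $\omega$ in $\Gamma_F$. The connecting homomorphism of \eqref{FF} sends $\zeta(\omega)$ to the class of $|\tilde\omega|$, for any lift $\tilde\omega$ of $\omega$ to $\Gamma_{F'}$.
\end{lemma}

\begin{proof}
The quotient $X_F/X'_{\Gamma_F}$ is the direct sum, over $\p\in\Sigma\sm S$, of the modules induced from $\Z[T_\p]/\Z N_\p$. Its first homology vanishes, since
\[
H^{-2}(T_\p,\Z[T_\p]/\Z N_\p)\simeq H^{-1}(T_\p,\Z)=0 .
\]
Thus $H_1(\Gamma_F,X'_{\Gamma_F})\to H_1(\Gamma_F,X_F)$ is surjective. So is $H_1(\Gamma_F,X_F)\to H_1(G,\nabla_F)$, by the five-term sequence, and the first claim follows from Lemma~\ref{hopf}. For the second, $\zeta(\tilde\omega)$ lifts $\zeta(\omega)$, and $\mu(\zeta(\tilde\omega))=j(|\tilde\omega|)$ by \eqref{muzeta}.
\end{proof}

\section{The extension class of the Tate sequence}\label{sec:class}

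Let $\m$ be any modulus and $F=L_\m$. We define three $G$-homomorphisms. The first is $\alpha:V\to\Om$, the projection onto $U$ in \eqref{Vsplit} followed by reduction modulo $\m$. The second is $\chi:\cV\to\nabla_F$, which corresponds to the crossed homomorphism $\cW\to\Gamma_F\xrightarrow{j}\nabla_F$. On $C_L$ it is $j\circ\rec$, where $\rec:C_L\to\Lambda_F$ is the reciprocity map. The third is $\psi_\m:Q\to\nabla_F$, given by
\[
\psi_\m(\be_\p)=e_\p-e_0,\qquad\psi_\m(\bff_\p)=f_\p,\qquad\psi_\m(\bg_\p)=j(\varphi_\p).
\]

\begin{prop}\label{key}
As maps $V\to\nabla_F$, we have $\psi_\m d=\chi\theta+j\rho\alpha$.
\end{prop}

\begin{proof}
Since $\alpha$ vanishes on $V^\circ$, we first check that $\psi_\m d=\chi\theta$ on the generators in \eqref{dvalues}. An element of $G$ acts on $\nabla_F$ through any of its lifts to $\Gamma_F$. If $\p\in\Sigma$ and $\gamma\in\cT_\p$ lies above $\tau$, then the image of $\theta_\p(\gamma)$ in $\Gamma_F$ is $\iota_\p(\tau)$. By \eqref{rels},
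\[
\psi_\m d\langle\gamma\rangle=(\iota_\p(\tau)-1)(e_\p-e_0)=j(\iota_\p(\tau))=\chi\theta\langle\gamma\rangle .
\]
If $\p\in\Sigma\sm S$, then, by \eqref{rels} again,
\[
\psi_\m d\langle\varphi_\p\rangle=(\varphi_\p-1)(e_\p-e_0)+\iota_\p(N_\p)f_\p=j(\varphi_\p)=\chi\theta\langle\varphi_\p\rangle .
\]
For $\p\in S'\sm\Sigma$ the equality is the definition of $\psi_\m(\bg_\p)$.

Now let $u\in U$, so that $du=0$ and $\chi\theta(u)=j(\rec(u))$. Choose $a\in L^\times$ prime to $\m$ with $a\equiv u\bmod\m$. The idele $au^{-1}$ is congruent to $1$ modulo $\m$ and has $S$-ideal $a\oh_{L,S}$. As $\rec$ is trivial on principal ideles,
\[
\rho\alpha(u)=\rec(au^{-1})=\rec(u)^{-1}.
\]
Hence $\chi\theta(u)+j\rho\alpha(u)=0$, as required.
\end{proof}

\begin{theorem}\label{main}
Let $L/K$ be any Galois extension of number fields, and $S$ any finite set of places of $K$ containing the infinite ones.
\begin{enumerate}
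\item[(i)] The map $\psi_{(1)}$ induces an isomorphism $\nabla\to\nabla_{L_S}$ that carries \eqref{nabla} to the sequence $0\to\Cl\xrightarrow{j}\nabla_{L_S}\to X_L\to0$, inducing the identity on the outer terms.
\item[(ii)] For every modulus $\m$, the diagram
\[
\minCDarrowwidth18pt
\begin{CD}
0@>>>E@>>>A@>d>>B@>>>\nabla@>>>0\\
@.@VVV@VV\alpha V@VV\psi_\m V@VV\simeq V@.\\
0@>>>E/E_\m@>>>\Om@>j\rho>>\nabla_{L_\m}@>>>\nabla_{L_S}@>>>0
\end{CD}
\]
commutes.
\item[(iii)] If $E_\m\subseteq E^{wn}$, in particular if $\m$ is deep, then the class of the Tate sequence is the only element of $\Ext^2_{\Z[G]}(\nabla,E)$ whose image in $\Ext^2_{\Z[G]}(\nabla,E/E_\m)$ is the class of the bottom row.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\m=(1)$, Proposition~\ref{key} reads $\psi_{(1)}d=\chi\theta$. If $r=dv\in R$, then $\theta(v)\in C_L$, and so
\[
\psi_{(1)}(r)=j(\rec\theta(v))=j(s(r)).
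\]
Thus $\psi_{(1)}$ kills $dA=\Ker(s)$ and induces a map $\nabla\to\nabla_{L_S}$ that is $j$ on $\Cl$. Next let $b\in Q$ have image $\bar b$ in $Q/W=Y_L$. Checking on the basis of $Q$, we see that the image of $\psi_{(1)}(b)$ in $X_L$ is $\bar b-\pi(b)e_0$. For $b\in B$ this is $\bar b$, so the induced map $\nb\to X_L$ is the identification \eqref{YL}. Lemma~\ref{nablaF} and the Five Lemma now give (i).

(ii) An $S$-unit lies in $V$ as a principal idele, and $\alpha$ reduces it modulo $\m$. So the left square commutes. The middle square commutes by Proposition~\ref{key}, because $\theta$ vanishes on $A$. The right square commutes because $\psi_\m$ lifts $\psi_{(1)}$.

(iii) By (ii), the class of the Tate sequence has the stated image. Take an exact sequence $0\to\Omega\to P\to\nabla\to0$ with $P$ free of finite rank over $\Z[G]$. Then $\Omega$ is a lattice, and
\begin{equation}\label{ext2}
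\Ext^2_{\Z[G]}(\nabla,-)\simeq H^1(G,\Hom_\Z(\Omega,-)).
\end{equation}
Uniqueness follows from Lemma~\ref{lift}(i), applied to $M=\Hom_\Z(\Omega,E)$ and $M'=\Hom_\Z(\Omega,E_\m)$.
\end{proof}

From now on we identify $\nabla$ with $\nabla_{L_S}$.

\begin{remark}
The bottom row does not involve $S'$, and if $\Sigma=S$ it involves no choice other than $\m$. In that case the class of \eqref{tate} in $\Ext^2_{\Z[G]}(\nabla_{L_S},E)$ is therefore independent of all choices. For large $S$ we have $\nabla_{L_S}=X$, and the theorem describes Tate's canonical class, normalized as in \cite{rw}.
\end{remark}

\section{The map $H^{i-1}(G,\nb)\to H^i(G,\Cl)$}\label{sec:first}

Take $F=L_S$, and choose a lift $\tilde\sigma\in\Gamma_F$ of each $\sigma\in G$. For $\p\in\Sigma$, choose a set $D_\p$ of representatives for $G/T_\p$, and define a set-theoretic section $u_\p:G\to\Gamma_F$ by
\[
u_\p(\kappa\tau)=\tilde\kappa\,\iota_\p(\tau)\qquad(\kappa\in D_\p,\ \tau\in T_\p).
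\]
By Lemma~\ref{basis}, the elements $\kappa e_\p$ with $\kappa\in D_\p$ and the elements $\kappa f_\p$ with $\kappa\in G\sm D_\p$ form a $\Z$-basis $\cB$ of $Y_L$.

\begin{definition}
For $\sigma\in G$, let $\fc_\sigma:Y_L\to\Gal(L_S/L)=\Cl$ be the group homomorphism whose values on the basis $\sigma\cB$ are
\begin{align*}
\fc_\sigma(\sigma\kappa e_\p)&=u_\p(\sigma\kappa)\,u_\p(\kappa)^{-1}\,\tilde\sigma^{-1},\\
\fc_\sigma(\sigma\kappa f_\p)&=\begin{cases}u_\p(\sigma\kappa)\,\varphi_\p\,u_\p(\sigma\kappa\varphi_\p)^{-1}&\text{if }\sigma\kappa\in D_\p,\\1&\text{otherwise.}\end{cases}
\end{align*}
\end{definition}

\begin{theorem}\label{first}
The map $\sigma\mapsto\fc_\sigma|_{\nb}$ is a cocycle, and its class $\fc$ in $H^1(G,\Hom_\Z(\nb,\Cl))$ is the extension class of \eqref{nabla}. For every $i\in\Z$, the map \eqref{map1} is $x\mapsto\fc\cup x$.
\end{theorem}

\begin{proof}
Define a $\Z$-linear section $\beta:Y_L\to Y_F$ on $\cB$ by $\kappa e_\p\mapsto u_\p(\kappa)e_\p$ and $\kappa f_\p\mapsto u_\p(\kappa)f_\p$. It preserves degrees, so it gives a section of $\nabla\to\nb$. By Lemma~\ref{basis}, $\beta(\cB)$ is a $\Z[\Lambda_F]$-basis of $Y_F$. Define a group homomorphism $\ell:Y_F\to\Lambda_F$ by
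\[
\ell(c\beta(b))=c^{-\deg b}\qquad(c\in\Lambda_F,\ b\in\cB).
\]
Then $\ell\beta$ is trivial, and $\ell(cy)=c^{-\deg y}\ell(y)$ for all $y\in Y_F$. The kernel of $Y_F\to Y_L$ is spanned by the elements $(c-1)\beta(b)$. By \eqref{jdeg}, any $y$ in this kernel therefore has image $j(\ell(y))$ in $\nabla$. So the cocycle $\sigma\beta-\beta$ of the extension takes $x\in\nb$ to $\ell(\tilde\sigma\beta(\sigma^{-1}x))$, and we must show that $\ell(\tilde\sigma\beta(b))=\fc_\sigma(\sigma b)$ for $b\in\cB$.

Write $\tilde\sigma u_\p(\kappa)=c\gamma$ with $\gamma=u_\p(\sigma\kappa)$ and $c\in\Lambda_F$. If $b=\kappa e_\p$, then $\gamma e_\p\in\beta(\cB)$, so $\ell(\tilde\sigma\beta(b))=c^{-1}$, which is the required value. If $b=\kappa f_\p$, then $\ell(\tilde\sigma\beta(b))=\ell(\gamma f_\p)$. When $\sigma\kappa\notin D_\p$ this is trivial, because $\gamma f_\p\in\beta(\cB)$. When $\sigma\kappa\in D_\p$ we use
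\[
\gamma f_\p=-\gamma\varphi_\p e_\p+\gamma e_\p-\sum_{\tau\in T_\p\sm\{1\}}\gamma\iota_\p(\tau)f_\p .
\]
The map $\ell$ is trivial on every term but the first, and on the first it takes the value $\gamma\varphi_\p u_\p(\sigma\kappa\varphi_\p)^{-1}$. This proves the first assertion. The second follows from the description of connecting homomorphisms in Section~\ref{sec:coh}.
\end{proof}

For $i=-1$ no coset representatives are needed.

\begin{theorem}\label{first low}
Every element of $H^{-2}(G,\nb)$ is $\zeta(\omega)$ for a relation $\omega$ in $G$. Its image in $H^{-1}(G,\Cl)$ is the class of the value of any lift of $\omega$ to $\Gal(L_S/K)$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{main}(i) with Lemma~\ref{words} for $F=L$ and $F'=L_S$.
\end{proof}

For example, an identity $\prod_k[a_k,b_k]\prod_\p\tau_\p=1$ in $G$, with $\tau_\p\in T_\p$, is sent to the ideal class $\prod_k[\tilde a_k,\tilde b_k]\prod_\p\iota_\p(\tau_\p)$. If $G_{\p_0}=G$, $\p\in S$ and $\tau\in G_\p$, we may take the relation $\tau\cdot\tau^{-1}$ with its second letter in $T_{\p_0}$. It shows that $[\tau]\otimes(e_\p-e_0)$ is sent to $\iota_\p(\tau)\iota_{\p_0}(\tau)^{-1}$. Conjugate elements have the same class in $H^{-1}$, so this recovers \cite[Prop.~6.3]{buck}.

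\section{The map $H^i(G,\nabla)\to H^{i+2}(G,E)$}\label{sec:second}

\subsection{Arbitrary degree}

\begin{theorem}\label{whole}
Let $\m$ be a deep modulus, let $i\in\Z$, and let $x\in C^i(\nabla)$ be a cocycle. One can choose in turn
\begin{itemize}
\item a lift $y\in C^i(\nabla_{L_\m})$ of $x$,
\item a cochain $a\in C^{i+1}(\Om)$ with $j\rho(a)=\partial y$,
\item a cochain $b\in C^{i+2}(E)$ with $b\equiv\partial a\bmod\m$.
\end{itemize}
For any such choices, $\partial b=n^2z$ for a unique cocycle $z$ with values in $E^w$, and $\tate[x]$ is represented by $b-n\,hz$. One can always choose $b$ to be a cocycle, and for every such choice $\tate[x]=[b]$.
\end{theorem}

\begin{proof}
The choices are possible by the exactness of \eqref{ray}. The cocycle $\partial a\in C^{i+2}(E/E_\m)$ represents the image of $[x]$ under the two connecting homomorphisms of \eqref{ray}. By Theorem~\ref{main}(ii), this image is the reduction of $\tate[x]$. The formula now follows from Lemma~\ref{lift}(ii).

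If $\varepsilon$ is a cocycle representing $\tate[x]$, then $\partial a\equiv\varepsilon+\partial\eta\bmod\m$ for some $\eta\in C^{i+1}(E)$, so we may take $b=\varepsilon+\partial\eta$. Whenever $b$ is a cocycle, $z=0$.
\end{proof}

On classes coming from $\Cl$, the modulus drops out.

\begin{theorem}\label{second}
Let $i\in\Z$ and let $x\in C^i(\Cl)$ be a cocycle. Lift $x$ to a cochain $\fa$ with values in the fractional ideals of $\oh_{L,S}$, and choose $a\in C^{i+1}(L^\times)$ with $\partial\fa=a\oh_{L,S}$. Then \eqref{map2} sends $[x]$ to $[\partial a]$.
\end{theorem}

\begin{proof}
The cochain $\partial a$ is a cocycle with values in $E$, since its ideal is $\partial\partial\fa$. By Lemma~\ref{chev}, there is a deep modulus $\m$ prime to the finitely many components of $\fa$. As $\m$ is an ideal of $\oh_K$, it is also prime to those of $a$. Let $y$ be obtained from $\fa$ by applying the Artin map of $L_\m/L$ and then $j$. Both maps are $G$-equivariant, so $\partial y=j\rho(a\bmod\m)$. Also $y$ lifts the image $j(x)$ of $x$ in $C^i(\nabla)$. Now apply Theorem~\ref{whole} with $b=\partial a$.
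\end{proof}

For $i=-1$, this says that if $\fa^N=a\oh_{L,S}$, then the class of $\fa$ is sent to that of $\tau\mapsto\tau(a)/a$. Thus \cite[Theorem~7.2]{buck} holds for every $S$.

\subsection{Degrees $-1$ and $-2$}

By Hilbert's Theorem~90, every class in $H^1(G,E)$ is represented by $\tau\mapsto\tau(a)/a$ for some $a\in L^\times$ whose ideal is fixed by $G$. Such an ideal has the form
\begin{equation}\label{ambig}
a\oh_{L,S}=\prod_{\p\notin S}\Bigl(\prod_{\pp\mid\p}\pp\Bigr)^{m_\p}.
\end{equation}
We extend the notation $f_\p\in\nabla_F$ to all $\p\notin S$ by putting $f_\p=j(\varphi_\p)$ for $\p\notin\Sigma$.

\begin{theorem}\label{minus one}
The inverse of $\tate:H^{-1}(G,\nabla)\to H^1(G,E)$ sends the class of $\tau\mapsto\tau(a)/a$, with $a$ as in \eqref{ambig}, to the class of $\sum_{\p\notin S}m_\p f_\p$.
\end{theorem}

\begin{proof}
Choose a deep modulus $\m$ prime to $a$, and put $F=L_\m$. Let $\p\notin S$ be prime to $\m$, with residue degree $\nu$ in $L/K$. Then $\varphi_\p^\nu$ has image $\tau\in T_\p$ in $G$. In $\Gamma_F$ we have $\varphi_\p^\nu=c\,\iota_\p(\tau)$, where $c$ is the Artin symbol of $\p(L)$ in $F/L$; the second factor is omitted if $\p\notin\Sigma$. Put $e=e_\p$ if $\p\in\Sigma$, and $e=e_0$ otherwise. By \eqref{rels} and \eqref{jdeg},
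\[
\sum_{k=0}^{\nu-1}\varphi_\p^kN_\p f_\p=(1-\varphi_\p^\nu)e=(1-c)e=j(c)
\]
in $\nabla_F$. Summing over representatives for $G/G_\p$, we find that $Nf_\p$ is the image under $j$ of the Artin symbol of $\prod_{\pp\mid\p}\pp$.

Hence $y=\sum m_\p f_\p\in\nabla_F$ satisfies $Ny=j\rho(a\bmod\m)$. In particular its image $x\in\nabla$ satisfies $Nx=0$. Theorem~\ref{whole} applies with $b(\tau)=\tau(a)/a$, and gives $\tate[x]=[b]$.
\end{proof}

\begin{theorem}\label{minus two}
Every element of $H^{-2}(G,\nabla)$ is $\zeta(\omega)$ for a relation $\omega$ in $\Gal(L_S/K)$. Let $\m$ be deep, lift $\omega$ to a word $\tilde\omega$ in $\Gal(L_\m/K)$, and write $|\tilde\omega|=\rho(a)$ with $a\in\Om$. Then the norm of $a$ is congruent modulo $\m$ to some $\varepsilon\in\oh_{K,S}^\times$, and for every such $\varepsilon$
\[
\tate(\zeta(\omega))=\varepsilon\quad\text{in }H^0(G,E)=\oh_{K,S}^\times/N_{L/K}\oh_{L,S}^\times .
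\]
\end{theorem}

\begin{proof}
The first claim is part of Lemma~\ref{words}. Let $y\in C^{-2}(\nabla_{L_\m})$ be a chain representing $\zeta(\tilde\omega)$. Its image in $C^{-2}(\nabla)$ represents $\zeta(\omega)$, and $\partial y=j(|\tilde\omega|)=j\rho(a)$ by \eqref{muzeta}. The rest is the last assertion of Theorem~\ref{whole}.
\end{proof}

To illustrate, take $L/K=\Q(\sqrt{-1})/\Q$ and $S=\{\infty\}$, so that $L_S=L$ and $T_\infty=T_2=G=\{1,\tau\}$. The modulus $(3)$ is deep, and $L_{(3)}$ is the $12$th cyclotomic field. Consider the relation $\tau\cdot\tau$ with one letter in $T_\infty$ and one in $T_2$. Its lift has value $(-1)\cdot7\neq1$ in $(\Z/12)^\times$. So $a$ is a non-square in $\mathbb F_9^\times$, and its norm is $-1$, the non-trivial element of $H^0(G,E)$.

\section{Corollaries}\label{sec:cors}

We first write down a Tate sequence. Let $\m$ be deep, and let $P\to\nabla_{L_S}$ be a surjection from a free $\Z[G]$-module of finite rank, with kernel $\Omega$. Lift it to a $G$-homomorphism $\lambda:P\to\nabla_{L_\m}$. As $\Omega$ is $\Z$-free, we can choose $a\in\Hom_\Z(\Omega,\Om)$ with $j\rho a=\lambda|_\Omega$, and then $b_\sigma\in\Hom_\Z(\Omega,E)$ reducing to $\sigma a-a$. Define $z_{\sigma,\tau}\in\Hom_\Z(\Omega,E^w)$ and $\xi_\sigma\in\Hom_\Z(\Omega,E)$ by
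\[
n^2z_{\sigma,\tau}=\sigma b_\tau-b_{\sigma\tau}+b_\sigma,\qquad\xi_\sigma=b_\sigma-n\sum_{\tau\in G}z_{\sigma,\tau}.
\]

\begin{cor}\label{explicit}
The rule $\sigma(\varepsilon,x)=(\sigma\varepsilon+\xi_\sigma(\sigma x),\sigma x)$ makes $A'=E\oplus\Omega$ a cohomologically trivial $\Z[G]$-module, and $0\to E\to A'\to P\to\nabla\to0$ has the same extension class as \eqref{tate}.
\end{cor}

\begin{proof}
Lift $P\to\nabla$ to $B$, and let $A''$ be the fibre product of $A$ and $P$ over $B$. It is cohomologically trivial, because $0\to A''\to A\oplus P\to B\to0$ is exact. It is an extension of $\Omega$ by $E$, whose class corresponds under \eqref{ext2} to that of \eqref{tate}. The same construction applied to \eqref{ray} gives an extension of $\Omega$ by $E/E_\m$ with cocycle $\sigma\mapsto\sigma a-a$. By Theorem~\ref{main}(ii) and Lemma~\ref{lift}(ii), $\xi$ is a cocycle representing the class of $A''$. Hence $A'\simeq A''$ as extensions.
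\end{proof}

\begin{cor}\label{split}
Let $\Gamma=\Gal(L_S/K)$ and $\Lambda=\Gal(L_S/L)$. The sequence \eqref{nabla} splits if and only if $\Lambda$ has a complement $H$ in $\Gamma$ with the following property: for each $\p\in\Sigma$, there is a conjugate $H_\p$ of $H$ that contains $\iota_\p(T_\p)$ and, if $\p\notin S$, satisfies $\varphi_\p\in(N_\p\Lambda)H_\p$.

If $S$ contains the ramified places, this means that $L_S=LK'$ for a field $K'$ with $L\cap K'=K$ that has a place of local degree one above every $\p\in S$.
\end{cor}

\begin{proof}
Write $\Lambda$ additively. Complements $H$ correspond to crossed homomorphisms $\eta:\Gamma\to\Lambda$ that are the identity on $\Lambda$, by $H=\eta^{-1}(0)$. The conjugates of $H$ correspond to the maps $\eta_\p(\gamma)=\eta(\gamma)+(1-\gamma)c_\p$ with $c_\p\in\Lambda$. The stated condition therefore asks for $\eta$ and elements $c_\p,c'_\p\in\Lambda$ such that
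\begin{equation}\label{splitcond}
\eta_\p(\iota_\p(T_\p))=0\quad(\p\in\Sigma),\qquad\eta_\p(\varphi_\p)=N_\p c'_\p\quad(\p\in\Sigma\sm S).
\end{equation}
By Theorem~\ref{main}(i), the sequence splits if and only if there is a $\Gamma$-homomorphism $r:X_{L_S}\to\Lambda$ with $r((1-c)e_0)=c$ for all $c\in\Lambda$.

Given $r$, put $\eta(\gamma)=r((1-\gamma)e_0)$, $c_\p=r(e_\p-e_0)$ and $c'_\p=r(f_\p)$. Then $\eta_\p(\gamma)=r((1-\gamma)e_\p)$, and \eqref{splitcond} follows from \eqref{rels}.

Conversely, assume \eqref{splitcond}, and let $\Gamma$ act on $\Lambda\oplus\Z$ by $\gamma(c,m)=(\gamma c-m\eta(\gamma),m)$. Then $(1-\gamma)(c_\p,1)=(\eta_\p(\gamma),0)$. So $e_\p\mapsto(c_\p,1)$ and $f_\p\mapsto(c'_\p,0)$ respect \eqref{rels}, and define a $\Gamma$-homomorphism $Y_{L_S}\to\Lambda\oplus\Z$. Its restriction to $X_{L_S}$ is a map $r$ of the required kind. For the last sentence, take $K'$ to be the fixed field of $H$.
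\end{proof}

Finally, \cite[Cors.~8.5, 8.8]{buck} extend to every $S$. Let $\Nm:\Cl\to\mathrm{Cl}_S(K)$ be induced by the norm of ideals.

\begin{cor}
The kernel of $H^{-1}(G,\Cl)\to H^1(G,E)$ is the image of $\Ker(\Nm)$. The group $\Ker(\Nm)$ consists of the values of the lifts to $\Gal(L_S/K)$ of the relations in $G$.
\end{cor}

\begin{proof}
Suppose that $\fa^N=a\oh_{L,S}$. The cocycle $\tau\mapsto\tau(a)/a$ is a coboundary in $E$ if and only if $a\in EK^\times$, that is, if and only if the norm of $\fa$ is a principal ideal of $\oh_{K,S}$. The first claim follows by Theorem~\ref{second}. The same kernel is the image of $H^{-2}(G,\nb)$, so Theorem~\ref{first low} gives the second claim modulo $\Delta G\cdot\Cl$. The values in question form a subgroup. Like $\Ker(\Nm)$, this subgroup contains $\Delta G\cdot\Cl$, because $(\sigma-1)c=[\tilde\sigma,c]$ is the value of a lift of $[\sigma,1]$.
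\end{proof}

\begin{remark}
The description of $\Ker(\Nm)$ also follows from classical genus theory. It serves here as a check that Theorems~\ref{first low} and \ref{second} fit together.
\end{remark}

\end{document}
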